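\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\rd}{\mathbb R^d_\theta}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Anomalous dissipation on quantum Euclidean spaces]{Anomalous dissipation and Euler blow-up on quantum Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the zeroth law of turbulence for the Navier-Stokes equations on a quantum Euclidean space of each dimension $d\ge5$, namely the product of a Moyal space of dimension at least four with a line or a plane. For an open and dense set of radial finite energy data, the energy dissipated by a given time is bounded below independently of the viscosity. There is no force and no boundary, and the datum is fixed and may be taken in the Schwartz class. Some explicit Schwartz data lose all but an arbitrarily small part of their energy in an arbitrarily short time. For every smooth datum in the same open set, the quantum Euler equations blow up in finite time. The proofs rest on a Hunter-Saxton equation, which governs the transition between the two lowest levels of the harmonic oscillator. We also show that the equation with asymmetric nonlinear term is not globally well-posed on the Moyal plane.
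\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Replacing the coordinates of $\R^d$ by self-adjoint operators, whose commutators are prescribed by an antisymmetric matrix $\theta$, produces the quantum Euclidean space $\rd$. This von Neumann algebra still carries a trace, partial derivatives and a Fourier transform, so the equations of fluid mechanics make sense on it. Saitou, Bamba and Sugamoto \cite{SBS} proposed them as a model of a fluid made of grains of finite size.

The rigorous theory is recent. McDonald \cite{McD} proved that the Navier-Stokes equations are globally well-posed when $\det\theta\ne0$. Chen, Hong, Wang and Wang \cite{CHWW} treated every $\theta$. They obtained local well-posedness in the critical space $L_d(\rd)$, global well-posedness for $d=2$, and the semiclassical limit $\theta\to0$. Other nonlinear problems on $\rd$ are studied in \cite{CH,MRST}. The energy conserving form of the equations, considered in \cite{CHWW,McD}, is
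\begin{equation}\label{NS}
\begin{cases}
\partial_tu-\nu\Delta u+S(u)+\nabla p=0,\\
\Div u=0,\qquad u(0)=u_0,
\end{cases}
\qquad S(u)_l:=\sum_{j=1}^du_j\circ\partial_ju_l,
\end{equation}
where the $u_j$ are self-adjoint and $f\circ g:=\frac12(fg+gf)$. For $\nu=0$ this is the quantum Euler equation. For $\nu>0$ we write $u^\nu$ for the solution and
\begin{equation}\label{energy}
\cD_\nu(u_0,T):=\nu\int_0^T\|\nabla u^\nu(t)\|_2^2\,dt=\frac12\|u_0\|_2^2-\frac12\|u^\nu(T)\|_2^2
\end{equation}
for the dissipated energy.

In these works the viscosity is fixed. The central question of hydrodynamics at high Reynolds number is instead whether $\cD_\nu$ stays away from zero as $\nu\to0$. This is called anomalous dissipation, or the zeroth law of turbulence; see \cite{On} and the survey \cite{Dr}. For the classical equations it has been realized with forces depending on $\nu$ by Bru\`e and De Lellis \cite{BD}, and later in \cite{CP,Li} among others. Jeong and Yoneda \cite{JY} obtained enhanced dissipation from data depending on $\nu$. With a fixed smooth datum and no force, anomalous dissipation requires a singularity of the Euler equations. Such a singularity on $\R^3$ was constructed by OpenAI in 2026 \cite{OAI}; see the exposition \cite{Zh}, which notes that its stability is not established there. To our knowledge, neither phenomenon has been exhibited on $\rd$ with $\theta\ne0$, where the known effect of noncommutativity is to regularize.

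In this paper we prove that both phenomena occur, and that they are generic under a natural symmetry. Except in Theorem \ref{t3} and its proof, we take
\begin{equation}\label{theta}
\theta=\hbar\begin{pmatrix}0&-I_m\\ I_m&0\end{pmatrix}\oplus0_k,\qquad d=2m+k,\quad \hbar>0,\quad m\ge2,\quad k\in\{1,2\}.
\end{equation}
Every dimension $d\ge5$ is of this form. We call a vector field \emph{radial} if its Weyl symbol is real and equivariant under $O(2m)\times O(k)$. Let $\cX$ be the real Hilbert space of radial divergence free fields in $[L_2(\rd)]^d$. For $\nu>0$ the equation \eqref{NS} is globally well-posed in $\cX$, and smooth data have smooth solutions for all time (Proposition \ref{wp}).

\begin{thm}\label{t1}
Let $\theta$ be given by \eqref{theta} and let $T>0$. There is an open and dense set $\cO_T\subset\cX$ with the following properties.
\begin{enumerate}
\item[\rm(i)] Every $u_0\in\cO_T$ satisfies
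\[
\inf_{0<\nu\le1}\ \nu\int_0^T\|\nabla u^\nu(t)\|_2^2\,dt>0,
\]
and the lower bound is uniform on a neighbourhood of $u_0$ in $\cX$.
\item[\rm(ii)] For all $E,\varepsilon>0$ there is a Schwartz datum $u_0\in\cO_T$ such that
\[
E\le\|u_0\|_2\le E+\varepsilon\qquad\text{and}\qquad\sup_{0<\nu\le1}\|u^\nu(T)\|_2\le\varepsilon.
\]
\end{enumerate}
\end{thm}

Schwartz fields are dense in $\cX$, so (i) applies to a dense set of Schwartz data. By Baire's theorem, a generic element of $\cX$ dissipates anomalously on every interval $[0,T]$. The same sets produce singularities for the Euler equation.

\begin{thm}\label{t2}
Let $\theta$ be given by \eqref{theta} and let $u_0\in\cO_T\cap H^\infty$. Then the maximal smooth solution of \eqref{NS} with $\nu=0$ has lifespan $T^*\le T$, and
\[
\int_0^{T^*}\|\nabla u(t)\|_\infty\,dt=\infty.
\]
\end{thm}

The paper \cite{CHWW} also treats the asymmetric nonlinear term $A(u)_l:=\sum_ju_j\partial_ju_l$, for data that need not be self-adjoint. It leaves global well-posedness open even for $d=2$ \cite[Remark 1.3(ii)]{CHWW}. Our calculus gives a negative answer.

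\begin{thm}\label{t3}
Let $d=2$, $\theta\neq0$ and $\nu=1$, and replace $S(u)$ by $A(u)$ in \eqref{NS}. There is a skew-adjoint, divergence free Schwartz datum whose maximal solution has a finite lifespan $T^*$ and satisfies $\limsup_{t\uparrow T^*}\|u(t)\|_2=\infty$.
\end{thm}

\begin{remark}
\begin{enumerate}
\item[\rm(i)] The data in Theorem \ref{t1}(ii) are explicit. Their symbols are a Gaussian times a polynomial in the noncommutative variables, with coefficients in $C_c^\infty(\R^k)$; see \eqref{U}.
\item[\rm(ii)] Our mechanism has strength $m-1$ and is absent for $m=1$. We obtain nothing for \eqref{NS} in dimensions three and four, or for nonradial perturbations. We also do not prove that $u^\nu$ converges to a weak solution of the Euler equation.
\item[\rm(iii)] Theorem \ref{t3} does not decide the case of self-adjoint data. For complex solutions of the classical equations on $\R^3$, blow-up is due to Li and Sinai \cite{LS}.
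\end{enumerate}
\end{remark}

Let us describe the approach. As for noncommutative solitons \cite{GMS}, we expand radial objects along the levels $n=0,1,2,\dots$ of the harmonic oscillator. A radial field is then described by coefficients $w_n$, one for each level, and $g_n$, one for each transition between levels $n-1$ and $n$. They depend on time and on the length $r$ of the commutative variable. Up to terms that we can control, $g_1$ and $W_1=\frac12(w_0+w_1)$ satisfy
\begin{equation}\label{HS}
\partial_tg_1+W_1\partial_rg_1-\nu\partial_r^2g_1=\mu g_1^2,\qquad\partial_rW_1=-2\mu g_1,\qquad\mu:=\frac{m-1}4.
\end{equation}
This is the viscous Hunter-Saxton equation \cite{HS}. The number $m-1$ is the difference between the multiplicities of the first two levels. It is well known that viscosity destroys the energy of breaking waves in this equation and in the Camassa-Holm equation \cite{HZ,XZ}.

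The task is to control the pressure and the infinitely many other coefficients through the singularity, using only the energy. Two facts make this possible. First, the growth of the multiplicities makes the noncommutative derivatives of a product bounded by the local energy. This bounds the pressure pointwise (Section \ref{s4}), much as the nonlocal term is bounded in the wave breaking argument of \cite{CE}. Second, a weak background flow makes $g_1$ travel faster than all other coefficients. Transversality has been used to isolate a Riccati equation in \cite{GHZ}. Here we apply the viscous interaction functional of Bianchini and Bressan \cite[Section 7]{BB} to two energy densities (Section \ref{s5}). A time-dependent entropy then bounds the dissipation from below (Section \ref{s6}).

\medskip
\noindent{\bf Notations.} We write $\|\cdot\|_p$ for the norm of $L_p(\rd)$, also for tuples, and $H^\infty=\bigcap_sH^s(\rd)$. For an operator-valued function $f$ on $\R^k$, $|f|$ is the scalar function given by its Hilbert-Schmidt norm. We put $s_\pm=\max(\pm s,0)$. Constants $C$ may always depend on $m$ and $k$.

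\section{Preliminaries}\label{s2}

\subsection{The Fock representation}
The dilation $u\mapsto\ell^{-1}u(t/\ell^2,\cdot/\ell)$ of symbols preserves $\nu$ and multiplies $\theta$ by $\ell^2$. We may therefore assume $\hbar=2$.

Let $a_1,\dots,a_m$ be the annihilation operators on $\ell_2(\mathbb N^m)$. Let $\cN=\sum_la_l^*a_l$, and let $\Pi_n$ be the projection onto $\{\cN=n\}$. Put
\[
X_l=a_l+a_l^*,\qquad X_{m+l}=-\ii(a_l-a_l^*),\qquad1\le l\le m,
\]
so that $[X_l,X_{m+l}]=2\ii$. By the Stone-von Neumann theorem,
\[
\rd\cong L_\infty(\R^k)\,\overline\otimes\,\mathcal B(\ell_2(\mathbb N^m)).
\]
After a harmless normalization, the trace is $\tau=\int_{\R^k}\Tr\,dx$; see \cite{Fo,McD}. The Weyl quantization sends the symbol $e^{\ii(\xi\cdot y+\eta\cdot x)}$, where $y\in\R^{2m}$ and $x\in\R^k$, to $e^{\ii\xi\cdot X}e^{\ii\eta\cdot x}$. It is a multiple of a unitary map on $L_2$, it commutes with derivatives, and it sends real symbols to self-adjoint operators. The last $k$ derivatives are the usual ones in $x$. The first $2m$ are
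\begin{equation}\label{der}
\partial_lf=\tfrac\ii2[X_{m+l},f],\qquad\partial_{m+l}f=-\tfrac\ii2[X_l,f].
\end{equation}
A prime, as in $\nabla'$, $\Div'$ and $u=(u',u'')$, refers to the first $2m$ directions.

We have $|fg|\le\|f\|_{\rm op}|g|\le|f||g|$. Since $k\le2$, the Ladyzhenskaya and Sobolev inequalities for Hilbert space valued functions give
\begin{equation}\label{lady}
\big\||f|\big\|_{L_4(\R^k)}^2\le C\|f\|_2\|f\|_{H^1},\qquad\|f\|_\infty\le\sup_x|f|\le C\|f\|_{H^2}.
\end{equation}

\subsection{Radial fields}
Until Lemma \ref{bil} we allow $m=1$. Set
\[
\sigma_n=\Tr\Pi_n=\binom{n+m-1}{n},\qquad\kappa_n=n\sigma_n=(n+m-1)\sigma_{n-1}.
\]
We identify a real sequence $(f_n)_{n\ge0}$ with the operator $f(\cN)=\sum f_n\Pi_n$. For a real sequence $(g_n)_{n\ge1}$, with $g_0:=0$, put $b_l=a_lg(\cN)$ and define the $2m$-tuple $V(g)$ by
\[
V_l(g)=\tfrac12(b_l+b_l^*),\qquad V_{m+l}(g)=-\tfrac\ii2(b_l-b_l^*).
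\]
We also write
\[
(Df)_n=f_n-f_{n-1},\qquad\bar f_n=\tfrac12(f_{n-1}+f_n),\qquad(\delta g)_n=(n+m)g_{n+1}-ng_n.
\]

\begin{lemma}\label{calc}
The following identities hold.
\begin{enumerate}
\item[\rm(i)] $\nabla'f=V(Df)$ and $f\circ V_j(g)=V_j(\bar fg)$.
\item[\rm(ii)] $\sum_jV_j(g)^2=2\Gamma$, where $\Gamma_n=\frac14\big(ng_n^2+(n+m)g_{n+1}^2\big)$. In particular $|V(g)|^2=\sum_{n\ge1}\kappa_ng_n^2$.
\item[\rm(iii)] $\partial_iV_j(g)=\partial_jV_i(g)$, $\Div'V(g)=\delta g$ and $\Delta'V(g)=V(D\delta g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each matrix entry involves finitely many levels, so we may assume that the sequences are finitely supported. Part (i) follows from \eqref{der} and $f(\cN)a_l=a_lf(\cN-1)$. For (ii), we have $\sum_jV_j(g)^2=\frac12\sum_l(b_l^*b_l+b_lb_l^*)$. On level $n$,
\begin{equation}\label{bb}
\sum_lb_l^*b_l=ng_n^2,\qquad\sum_lb_lb_l^*=(n+m)g_{n+1}^2.
\end{equation}
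For (iii), write $g=Df$ with $f$ finitely supported. Then $V(g)$ is a gradient, and $\Div'V(g)=\Delta'f$. By \eqref{der}, $\Delta'f=-\frac14\sum_j[X_j,[X_j,f]]$. On level $n$ one has $\sum_jX_j^2=2(2n+m)$ and $\sum_jX_jfX_j=2\big((n+m)f_{n+1}+nf_{n-1}\big)$. Hence $\Delta'f=\delta Df$, and (iii) follows.
\end{proof}

The symbols of the $\Pi_n$ are Laguerre functions, which form an orthogonal basis of the radial functions in $L_2(\R^{2m})$ (cf. \cite[Section 1.9]{Fo}). An $O(2m)$-equivariant field in $L_2(\R^{2m})$ is a limit of gradients of radial functions. Thus the radial fields are exactly those of the form
\begin{equation}\label{form}
u'=V(g),\qquad u''=w\,\frac xr,\qquad r=|x|,
\end{equation}
with real coefficients $g_n(r)$ and $w_n(r)$. For such a field,
\begin{equation}\label{norm}
|u|^2=\sum_{n\ge1}\kappa_ng_n^2+\sum_{n\ge0}\sigma_nw_n^2.
\end{equation}
With $\Div_r:=\partial_r+\frac{k-1}r$, the condition $\Div u=0$ reads
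\begin{equation}\label{div}
\Div_rw_n+(n+m)g_{n+1}-ng_n=0,\qquad n\ge0.
\end{equation}
From now on $W_n:=\frac12(w_{n-1}+w_n)$ for $n\ge1$.

\begin{lemma}\label{Srad}
If $u\in H^\infty$ is radial, then so is $S(u)$, and $S(u)'=V(D\Gamma+W\partial_rg)$.
\end{lemma}

\begin{proof}
Let $l\le2m$. By Lemma \ref{calc},
\[
\sum_{j\le2m}u_j\circ\partial_ju_l=\sum_{j\le2m}u_j\circ\partial_lu_j=\partial_l\Gamma,\qquad\sum_{j>2m}u_j\circ\partial_ju_l=w\circ V_l(\partial_rg)=V_l(W\partial_rg).
\]
Moreover, $S(u)''=\big(w\partial_rw+\sum_jV_j(g)\circ V_j(Dw)\big)\frac xr$. The expression in brackets is a function of $\cN$, by polarization of Lemma \ref{calc}(ii).
\end{proof}

The next lemma resembles the radial lemma of Strauss \cite{St}. It uses that $\sigma_n\ge n+1$ when $m\ge2$.

\begin{lemma}\label{bil}
Let $m\ge2$ and let $u$ be radial. For $l\le2m$ and all $i,j$, we have $|\partial_l(u_iu_j)|\le2|u|^2$ pointwise in $x$.
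\end{lemma}

\begin{proof}
By \eqref{norm}, $\sqrt{n+1}\,|w_n|\le|u|$ and $\sqrt{n(n+1)}\,|g_n|\le|u|$. Hence $\|(\cN+1)^{1/2}u_i\|_{\rm op}\le|u|$ for every $i$. Since $\|X_l(\cN+1)^{-1/2}\|_{\rm op}\le2$, we get $\|X_lu_i\|_{\rm op}=\|u_iX_l\|_{\rm op}\le2|u|$. Therefore $|[X_l,u_iu_j]|\le4|u|^2$, and \eqref{der} concludes the proof.
\end{proof}

\section{Navier-Stokes and Euler equations for radial fields}\label{s3}

\subsection{Well-posedness}
The following proposition makes our statements meaningful. It combines McDonald's use of the Hilbert-Schmidt algebra \cite{McD} with the classical two-dimensional argument in the variable $x$.

\begin{prop}\label{wp}
Let $u_0\in\cX$.
\begin{enumerate}
\item[\rm(i)] For $\nu>0$, \eqref{NS} has a unique solution in $C([0,\infty);\cX)\cap L_2^{\rm loc}([0,\infty);H^1)$. It satisfies \eqref{energy} and depends continuously on $u_0$. If $u_0\in H^\infty$, it belongs to $C^\infty([0,\infty);H^\infty)$.
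\item[\rm(ii)] For $\nu=0$ and $u_0\in H^\infty$, there is a unique maximal solution in $C^\infty([0,T^*);H^\infty)$. It stays in $\cX$ and conserves the energy. If $T^*<\infty$, then $\int_0^{T^*}\|\nabla u\|_\infty\,dt=\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
For self-adjoint $f$ and divergence free $u$, the trace property gives
\[
\sum_j\tau\big(f\,(u_j\circ\partial_jf)\big)=\frac12\sum_j\tau\big(u_j\,\partial_j(f^2)\big)=0.
\]
This yields the energy identity. For an integer $s\ge1$, it also shows that
\[
\Xi_s:=\frac12\frac d{dt}\|u\|_{H^s}^2+\nu\|\nabla u\|_{H^s}^2
\]
is a sum of traces of products of three derivatives of $u$. Their orders $i,j,l$ satisfy $1\le i,j\le l\le s$ and $i+j=l+1$. Placing two factors in $L_4$ and using \eqref{lady}, we get
\begin{equation}\label{hs1}
\Xi_s\le C_s\|u\|_{H^s}^2\|u\|_{H^{s+1}}.
\end{equation}
Alternatively, we use the operator norm when $\min(i,j)=1$. Otherwise $i,j\le s-1$, and we place these two factors in $L_4$. This gives
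\begin{equation}\label{hs2}
\Xi_s\le C_s\big(\|\nabla u\|_\infty+\|u\|_{H^{s-1}}\big)\|u\|_{H^s}^2.
\end{equation}
The difference $z$ of $u$ and another solution satisfies
\begin{equation}\label{diff}
\frac12\frac d{dt}\|z\|_2^2+\nu\|\nabla z\|_2^2\le C\min\big\{\|\nabla u\|_\infty\|z\|_2^2,\ \|\nabla u\|_2\|z\|_2\|z\|_{H^1}\big\}.
\end{equation}

Let $\nu>0$. By \eqref{hs1} and Gronwall's lemma, a bound in $L_2([0,T];H^s)$ gives a bound in $L_\infty([0,T];H^s)\cap L_2([0,T];H^{s+1})$. The energy identity starts this induction. For $\nu=0$, \eqref{hs2} with $s=3$ gives a local bound. Induction on $s$ in \eqref{hs2} then bounds all norms as long as $\int\|\nabla u\|_\infty\,dt$ is finite.

These bounds hold uniformly for the Friedrichs approximations, in which frequencies are truncated to a large ball. The approximations converge as in \cite[Chapter 3]{MB}. They are radial by Lemma \ref{Srad}, because the truncation and the Leray projection $\mathbb P$ commute with rotations of symbols. Finally, \eqref{diff} gives uniqueness, continuous dependence and, for $\nu>0$, the extension to $L_2$ data.
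\end{proof}

\subsection{The equation of the first transition}
Let $u$ be a smooth radial solution with $\nu\ge0$. The pressure $p=(-\Delta)^{-1}\sum\partial_i\partial_j(u_i\circ u_j)$ belongs to $H^\infty$ and has an invariant symbol. So it is a function of $\cN$, with coefficients $p_n(t,r)$. By Lemmas \ref{calc} and \ref{Srad}, the first $2m$ components of \eqref{NS} read
\[
\partial_tg+W\partial_rg-\nu\Delta_xg=-D\Gamma-Dp+\nu D\delta g.
\]
We have $(D\Gamma)_1=\frac14\big((m+1)g_2^2-(m-1)g_1^2\big)$ and $(D\delta g)_1=(m+1)(g_2-g_1)$. Using also \eqref{div} for $n=0,1$, we obtain the exact form of \eqref{HS}:
\begin{align}
\partial_tg_1+W_1\partial_rg_1-\nu\Delta_xg_1&=\mu g_1^2+R,\label{g1}\\
\Div_rW_1&=-2\mu g_1-\tfrac{m+1}2g_2,\label{W1}
\end{align}
where
\[
R:=-\tfrac{m+1}4g_2^2-(p_1-p_0)+\nu(m+1)(g_2-g_1).
\]
All error terms will be controlled by
\begin{equation}\label{Sigma}
\Sigma:=|R||g_1|+\tfrac{m+1}4|g_2|g_1^2.
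\end{equation}

\subsection{The local energy balance}
Put $q:=p+w^2$. We split the energy density $e=\frac12|u|^2$ into
\[
e_1=\frac m2g_1^2,\qquad e_2=\frac12\sum_{n\ge2}\kappa_ng_n^2+\frac12\sum_{n\ge0}\sigma_nw_n^2,
\]
and we define the fluxes
\[
F_1=W_1e_1,\qquad F_2=\frac12\sum_{n\ge2}\kappa_nW_ng_n^2+\sum_{n\ge0}\sigma_n\Big(w_nq_n-\frac12w_n^3\Big).
\]

\begin{lemma}\label{loc}
For $i=1,2$ and $r>0$, we have $\partial_te_i+\Div_rF_i-\nu\Delta_xe_i\le m\Sigma$.
\end{lemma}

\begin{proof}
Multiply \eqref{g1} by $mg_1$ and use \eqref{W1}. The terms in $g_1^3$ cancel, and
\begin{equation}\label{e1}
\partial_te_1+\Div_rF_1-\nu\Delta_xe_1=-\nu m(\partial_rg_1)^2+m\big(Rg_1-\tfrac{m+1}4g_2g_1^2\big).
\end{equation}
This proves the case $i=1$.

Next, multiply \eqref{NS} by $u$ and apply $\Tr$ at a fixed $x$. We may integrate by parts in the first $2m$ directions, and $\sum_lu_l^2=2\Gamma+w^2$. Hence
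\[
\partial_te+\Div_r\Tr\big(w(\Gamma+\tfrac12w^2+p)\big)-\nu\Delta_xe=-\nu|\nabla u|^2.
\]
Since
\[
\Tr(w\Gamma)=\frac14\sum_{n\ge0}w_n(\kappa_ng_n^2+\kappa_{n+1}g_{n+1}^2)=\frac12\sum_{n\ge1}\kappa_nW_ng_n^2,
\]
the flux equals $F_1+F_2$. Now subtract \eqref{e1} and use $|\nabla u|^2\ge m(\partial_rg_1)^2$.
\end{proof}

\section{Pointwise estimates from the energy}\label{s4}

In this section we bound $w_n$ and the pressure, uniformly in the viscosity.

\begin{lemma}\label{wbd}
For $u\in\cX$ and $n\ge0$,
\[
\|\partial_rw_n\|_{L_2(1,\infty)}\le C\|u\|_2,\qquad\sup_{r\ge1}|w_n(r)|\le C(n+1)^{-1/4}\|u\|_2.
\]
\end{lemma}

\begin{proof}
Take all norms of coefficients in $L_2(1,\infty)$. By \eqref{norm}, $\|w_n\|\le(n+1)^{-1/2}\|u\|_2$. Also
\[
n\|g_n\|+(n+m)\|g_{n+1}\|\le2\Big(\frac{n+m}{\sigma_n}\Big)^{1/2}\|u\|_2\le C\|u\|_2.
\]
So \eqref{div} gives the first estimate. The second follows from $\sup w_n^2\le2\|w_n\|\|\partial_rw_n\|$.
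\end{proof}

\begin{lemma}\label{press}
For $u\in\cX\cap H^\infty$, we have $\sup_{r\ge1}|q(r)|\le C\|u\|_2^2$.
\end{lemma}

\begin{proof}
We split $-\Delta p=\sum\partial_i\partial_j(u_i\circ u_j)$ into blocks. The commutative block is
\[
\Div_x\Div_x(u''\otimes u'')=\Delta_xw^2+\Div_r\Big(\frac{k-1}rw^2\Big).
\]
Its first term cancels when we pass to $q=p+w^2$. Hence
\[
-\Delta q=\Div'P+\Div_rQ,
\]
where
\[
P_j=\sum_{i\le2m}\partial_i(u_i\circ u_j)-\partial_j(w^2),\qquad Q=2\sum_{i\le2m}\partial_i(u_i\circ w)+\frac{k-1}rw^2.
\]
By Lemma \ref{bil},
\begin{equation}\label{PQ}
|P|\le C|u|^2,\qquad|Q|\le C\Big(1+\frac{k-1}r\Big)|u|^2.
\end{equation}

Take the Fourier transform of the symbols in $y\in\R^{2m}$, and put $\lambda=|\xi|$. For almost every $\xi$,
\[
\widehat q(\xi,r)=\int_0^\infty\Big(G_\lambda(r,s)\,\ii\xi\cdot\widehat P(\xi,s)-\partial_sG_\lambda(r,s)\,\widehat Q(\xi,s)\Big)s^{k-1}\,ds.
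\]
Here $G_\lambda$ is the Green function of $\lambda^2-\Delta_x$ on radial functions. With $r_<=\min(r,s)$ and $r_>=\max(r,s)$,
\[
G_\lambda=\lambda^{-1}\cosh(\lambda r_<)\,e^{-\lambda r_>}\quad(k=1),\qquad G_\lambda=I_0(\lambda r_<)K_0(\lambda r_>)\quad(k=2).
\]
We claim that
\begin{equation}\label{G}
\lambda G_\lambda(r,s)+\Big(1+\frac{k-1}s\Big)|\partial_sG_\lambda(r,s)|\le C,\qquad r\ge1,\quad s,\lambda>0.
\end{equation}
This is clear for $k=1$. For $k=2$, the monotonicity of the Bessel functions gives $G_\lambda\le(I_0K_0)(\lambda r)\le C/\lambda$. Together with the Wronskian identity $I_0K_1+I_1K_0=1/z$, it also gives $|\partial_sG_\lambda|\le1/s$. For $s\le\frac12$ we use $I_1(z)\le\frac z2I_0(z)$ instead, and get
\[
|\partial_sG_\lambda|\le\tfrac s2\lambda^2I_0(\lambda/2)K_0(\lambda)\le Cs.
\]
This proves \eqref{G}. By the Minkowski inequality, the Plancherel theorem, \eqref{PQ} and \eqref{G}, we conclude that $|q(r)|\le C\int_0^\infty|u|^2s^{k-1}\,ds$.
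\end{proof}

\begin{lemma}\label{cont}
Let $E,\beta>0$ and let $J\subset[1,\infty)$ be a compact interval. There is $T_0=T_0(E,\beta,J)\in(0,1]$ with the following property. Every smooth radial solution on $[0,T]$, with $T\le T_0$, $0\le\nu\le1$ and $\|u_0\|_2\le E$, satisfies
\[
|w_n(t,r)-w_n(0,r)|\le\beta\qquad\text{for all }n\ge0,\ r\in J,\ t\in[0,T].
\]
\end{lemma}

\begin{proof}
By Lemma \ref{wbd}, only finitely many $n$ need to be considered. We have
\[
\partial_tu_l=\nu\Delta u_l-\Big[\mathbb P\sum_j\partial_j(u_j\circ u)\Big]_l,\qquad\int_{\R^k}|u_j\circ u_l|\,dx\le E^2.
\]
The dual of the second inequality in \eqref{lady} therefore gives $\|\partial_tu\|_{H^{-3}}\le C(E+E^2)$.

Average $w_n$ over $[r,r+h]$ with a smooth weight. This average is the pairing of $u$ with a field whose $H^3$ norm is at most $C_{n,h,J}$. By Lemma \ref{wbd}, it differs from $w_n(t,r)$ by at most $CEh^{1/2}$. Hence
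\[
|w_n(t,r)-w_n(0,r)|\le CEh^{1/2}+C_{n,h,J,E}\,t.
\]
Choose first $h$ and then $T_0$.
\end{proof}

\section{A transversality estimate}\label{s5}

Fix $E,\beta>0$ and a compact interval $J\subset[1,\infty)$. Fix also a smooth function $\chi(r)$ supported in the interior of $J$, with $0\le\chi\le1$. In this section and in Proposition \ref{main}, constants may depend on $E,\beta,J,\chi$. They do not depend on $\nu$, on $T$ or on the solution.

\begin{definition}\label{adm}
A field $u_0\in\cX$ is \emph{admissible} if
\[
\|u_0\|_2<E,\qquad\min_JW_1>4\beta,\qquad\sup_{n\ge1}\max_Jw_n<\beta.
\]
\end{definition}

By Lemma \ref{wbd}, the admissible fields form an open subset of $\cX$. The next proposition bounds the cubic error $\Sigma$, which the energy inequality does not control.

\begin{prop}\label{trans}
Let $0\le\nu\le1$ and $T\le T_0$. If $u$ is a smooth radial solution on $[0,T]$ with admissible datum, then
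\[
\int_0^T\!\!\int_{\R^k}\chi\Sigma\,dx\,dt\le C\sqrt T.
\]
\end{prop}

\begin{proof}
{\bf Step 1. (Separation of speeds)} By Lemma \ref{cont}, on $[0,T]\times J$ we have $W_1\ge3\beta$ and $W_n\le2\beta$ for all $n\ge2$. By Lemma \ref{wbd}, all $w_n$ are bounded there, and $|w_n|\le\beta$ for $n\ge n_0(E,\beta)$. Together with Lemma \ref{press}, this gives
\[
\frac12\sum\sigma_n|w_n|^3\le\frac\beta2|w|^2+C,\qquad\Big|\sum\sigma_nw_nq_n\Big|\le|w||q|\le\frac\beta2|w|^2+C.
\]
Consequently, on $[0,T]\times J$,
\begin{equation}\label{sep}
F_1\ge3\beta e_1,\qquad F_2\le2\beta e_2+C,\qquad|F_1|+|F_2|\le C(1+e).
\end{equation}

{\bf Step 2. (Localization)} Regard $f_i:=\chi e_i$ as nonnegative functions of $r\in\R$, and put
\[
\Theta(t):=\int_\R f_1f_2\,dr.
\]
By Lemmas \ref{wbd} and \ref{press}, $p_0$ and $p_1$ are bounded on $J$. So $|R|\le C(1+|g_1|+g_2^2)$ there, and
\[
\Sigma\le C(1+e)+C|g_1g_2|\,e^{1/2}.
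\]
Since $\chi^2g_1^2g_2^2\le Cf_1f_2$ and $\int_Je\,dr\le C$, the Cauchy-Schwarz inequality yields
\begin{equation}\label{SigTh}
\int_\R\chi\Sigma\,dr\le C(1+\Theta^{1/2}).
\end{equation}
Now multiply the inequalities of Lemma \ref{loc} by $\chi$. The terms produced by the derivatives of $\chi$ and by the factor $(k-1)/r$ are supported in $J$. They are bounded by $C(|F_i|+e+\nu|u||\nabla u|)$. Thus
\begin{equation}\label{fi}
\partial_tf_i+\partial_r(\chi F_i)-\nu\partial_r^2f_i\le h,\qquad i=1,2,
\end{equation}
with a function $h\ge0$ that satisfies, by \eqref{sep} and \eqref{SigTh},
\[
\int_\R h\,dr\le C\big(1+\Theta^{1/2}+\nu\|\nabla u\|_2\big).
\]

{\bf Step 3. (The interaction functional)} Following \cite[Lemma 7.1]{BB}, put $\rho(z)=1$ for $z\ge0$. For $z<0$, put $\rho(z)=e^{\beta z/(2\nu)}$ if $\nu>0$ and $\rho(z)=0$ if $\nu=0$. Then $0\le\rho\le1$, the derivative $\rho'$ is a probability measure, and
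\[
2\nu\rho''-\beta\rho'=-\beta\,\boldsymbol\delta_0,
\]
where $\boldsymbol\delta_0$ is the Dirac mass. Define
\[
\mathcal I(t)=\iint\rho(s-r)f_1(t,r)f_2(t,s)\,dr\,ds,
\]
so that $0\le\mathcal I\le C$. We use \eqref{fi}, integrate by parts, and then apply \eqref{sep}:
\begin{align*}
\frac{d\mathcal I}{dt}&\le\iint\rho'(s-r)\big[f_1(r)(\chi F_2)(s)-(\chi F_1)(r)f_2(s)\big]\,dr\,ds\\
&\qquad+2\nu\iint\rho''(s-r)f_1(r)f_2(s)\,dr\,ds+C\int h\,dr\\
&\le\iint(2\nu\rho''-\beta\rho')(s-r)f_1(r)f_2(s)\,dr\,ds+C\int f_1\,dr+C\int h\,dr\\
&\le-\beta\Theta+C\big(1+\Theta^{1/2}+\nu\|\nabla u\|_2\big).
\end{align*}
We absorb $C\Theta^{1/2}$ by Young's inequality. The energy identity gives $\int_0^T\nu\|\nabla u\|_2\,dt\le C$. Hence $\int_0^T\Theta\,dt\le C$. The proposition now follows from \eqref{SigTh} and the Cauchy-Schwarz inequality in time.
\end{proof}

\section{The proofs of Theorem \ref{t1} and Theorem \ref{t2}}\label{s6}

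\subsection{A lower bound for the dissipation}

\begin{prop}\label{main}
There is a constant $C_0$ with the following property. Let $u_0$ be admissible, let $0<T\le T_0$, and put
\[
\Phi(u_0,T):=\frac m2\int_{\R^k}\chi\Big(g_1(0,\cdot)-\frac1{\mu T}\Big)_+^2dx-C_0\sqrt T.
\]
\begin{enumerate}
\item[\rm(i)] For every $0<\nu\le1$, we have $\cD_\nu(u_0,T)\ge\Phi(u_0,T)$.
\item[\rm(ii)] If $u_0\in H^\infty$ and $\Phi(u_0,T)>0$, then the Euler solution has lifespan $T^*\le T$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $u$ be a smooth solution on $[0,T]$ with $0\le\nu\le1$. Define
\[
v:=\Big(\Big(1-\frac tT\Big)g_1-\frac1{\mu T}\Big)_+.
\]
Then $0\le v\le|g_1|$, $|\partial_rv|\le|\partial_rg_1|$ and $v(T)=0$. On the set $\{v>0\}$, equation \eqref{g1} gives
\[
(\partial_t+W_1\partial_r-\nu\Delta_x)v=\Big(1-\frac tT\Big)(\mu g_1^2+R)-\frac{g_1}T=\mu g_1v+\Big(1-\frac tT\Big)R.
\]
Multiply by $v$ and use \eqref{W1}. The terms $\mu g_1v^2$ cancel. Since $s\mapsto s_+^2$ is $C^{1,1}$, we obtain almost everywhere
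\begin{align*}
\partial_t\frac{v^2}2+\Div_r\Big(W_1\frac{v^2}2\Big)-\nu\Delta_x\frac{v^2}2&=-\nu(\partial_rv)^2+\Big(1-\frac tT\Big)Rv-\frac{m+1}4g_2v^2\\
&\ge-\nu(\partial_rg_1)^2-\Sigma.
\end{align*}
Multiply by $m\chi$ and integrate over $[0,T]\times\R^k$. The terms containing derivatives of $\chi$ are at most $CT$, because $W_1$ is bounded on $J$ and $\int v^2\,dx\le E^2$. By Proposition \ref{trans},
\[
\frac m2\int_{\R^k}\chi\,v(0)^2\,dx\le\nu\int_0^T\|\nabla u\|_2^2\,dt+C_0\sqrt T.
\]
For $\nu=0$ this proves (ii), and for $\nu>0$ it proves (i) for smooth data. Smooth data are dense in the open set of admissible fields. Both sides of (i) are continuous on $\cX$, by \eqref{energy} and Proposition \ref{wp}. So (i) holds in general.
\end{proof}

\subsection{The initial data}
For a real function $\phi\in C_c^\infty((0,\infty))$, let $U[\phi]$ be the radial field with
\begin{equation}\label{U}
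w_0=m\phi,\qquad w_1=-\phi,\qquad g_1=-\Div_r\phi,
\end{equation}
and all other coefficients equal to zero. It satisfies \eqref{div}. It is a Schwartz field, since it involves only the levels $0$ and $1$. Moreover,
\[
W_1=\frac{m-1}2\phi,\qquad\|U[\phi]\|_2^2=\int_{\R^k}\big(m(\Div_r\phi)^2+(m^2+m)\phi^2\big)\,dx.
\]

\begin{lemma}\label{data}
Let $\bar u\in\cX$ be a Schwartz field which vanishes for large $r$. Let $T,\gamma>0$ and $0<\eta<\gamma^2$. Then there are a field $z=U[\phi]$ with $\gamma^2\le\|z\|_2^2\le\gamma^2+\eta$ and an open neighbourhood $\mathcal U$ of $\bar u+z$ in $\cX$ such that
\[
\cD_\nu(u_0,T)\ge\tfrac12(\gamma^2-\eta)\qquad\text{for all }u_0\in\mathcal U,\ 0<\nu\le1.
\]
Moreover, the Euler solution with any datum in $\mathcal U\cap H^\infty$ has lifespan at most $T$.
\end{lemma}

\begin{proof}
Choose $L\ge1$ such that $\bar u=0$ for $r\ge L$. Put $J=[L+1,L+3]$, $r_0=L+2$ and $\omega=|\mathbb S^{k-1}|\,r_0^{k-1}$, and take $\chi=1$ near $r_0$. Let $\psi\in C_c^\infty((L,L+4))$ equal $1$ on $J$, and fix $\alpha>0$ with $\|U[\alpha\psi]\|_2^2\le\eta/3$. Choose $0\le\zeta\in C_c^\infty(\R)$ which rises slowly and falls steeply, so that
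\[
m\omega\int(\zeta')_-^2=\gamma^2,\qquad m\omega\int(\zeta')_+^2\le\frac\eta3.
\]
For small $\epsilon>0$, define
\[
\phi_\epsilon(r)=\alpha\psi(r)+\epsilon^{1/2}\zeta\Big(\frac{r-r_0}\epsilon\Big),\qquad z_\epsilon=U[\phi_\epsilon].
\]
As $\epsilon\to0$,
\[
\|z_\epsilon\|_2^2\to\|U[\alpha\psi]\|_2^2+m\omega\int(\zeta')^2\in(\gamma^2,\gamma^2+\eta).
\]
On $J$, the field $\bar u+z_\epsilon$ has $W_1\ge(m-1)\alpha/2$ and $w_n\le0$ for $n\ge1$. For small $\epsilon$ it is therefore admissible with
\[
\beta=\frac{(m-1)\alpha}{10},\qquad E=\|\bar u\|_2+(\gamma^2+\eta)^{1/2}+1.
\]
These parameters do not depend on $\epsilon$, so neither do $T_0$ and $C_0$. Fix $0<T'\le\min(T,T_0)$ with $C_0\sqrt{T'}\le\eta/4$. On $J$ we have $g_1=-\epsilon^{-1/2}\zeta'((r-r_0)/\epsilon)+O(1)$. Hence
\[
\lim_{\epsilon\to0}\Phi(\bar u+z_\epsilon,T')=\frac{\gamma^2}2-C_0\sqrt{T'}>\frac{\gamma^2-\eta}2.
\]
Take $z=z_\epsilon$ with $\epsilon$ small. Let $\mathcal U$ be the open set of admissible fields for which $\Phi(\cdot,T')>\frac12(\gamma^2-\eta)$. The lemma follows from Proposition \ref{main}, since $\cD_\nu(u_0,T)\ge\cD_\nu(u_0,T')$.
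\end{proof}

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}]
Let $\cO_T$ be the union of the sets $\mathcal U$ of Lemma \ref{data}, over all $\bar u$, $\gamma$ and $\eta$. This set is open and has property (i) of Theorem \ref{t1}. Together with Proposition \ref{wp}(ii), the lemma also gives Theorem \ref{t2}.

Smooth compactly supported divergence free symbols are dense among the divergence free symbols in $L_2(\R^d)$. Averaging over $O(2m)\times O(k)$ shows that the fields $\bar u$ allowed in Lemma \ref{data} are dense in $\cX$. Since $\gamma$ is arbitrarily small, $\cO_T$ is dense.

Finally, take $\bar u=0$, $\gamma=E$ and $\eta<\min(E^2,\varepsilon^2/2)$. Then $u_0=z$ satisfies $E\le\|u_0\|_2\le E+\varepsilon$. By \eqref{energy},
\[
\|u^\nu(T)\|_2^2=\|u_0\|_2^2-2\cD_\nu(u_0,T)\le2\eta\le\varepsilon^2
\]
for all $0<\nu\le1$. This is Theorem \ref{t1}(ii).
\end{proof}

\section{The proof of Theorem \ref{t3}}\label{s7}

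After a dilation and possibly a reflection, we are in the setting of Section \ref{s2} with $m=1$, $k=0$ and $\hbar=2$. Thus $L_2$ is the Hilbert-Schmidt algebra, $\sigma_n=1$ and $\kappa_n=n$.

\begin{proof}[Proof of Theorem \ref{t3}]
{\bf Step 1. (Reduction to a gradient flow)} Let $f\in H^\infty$ be a real function of $\cN$. Put $g=Df$ and $v=\nabla^\perp f=(-\partial_2f,\partial_1f)$. By Lemma \ref{calc},
\[
S(v)=\nabla\Gamma-(\Delta f)\circ\nabla f=V\big(D\Gamma-\overline{\delta g}\,g\big).
\]
This field is curl free, so $\mathbb PS(v)=0$. Since $\Div v=0$, we also have $A(v)-S(v)=\frac12\nabla^\perp[v_1,v_2]$. By \eqref{bb},
\[
[v_1,v_2]=[\partial_1f,\partial_2f]=\tfrac\ii2[b_1,b_1^*]=\tfrac\ii2\,\delta(g^2).
\]
Therefore $u=-4\ii\nabla^\perp f$ solves $\partial_tu-\Delta u+\mathbb PA(u)=0$ provided that
\begin{equation}\label{gf}
\partial_tf=\Delta f+2\ii[\partial_1f,\partial_2f]=\delta(g-g^2).
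\end{equation}
The quadratic term is locally Lipschitz from $H^{s+1}$ to $H^s$ for every integer $s\ge0$. It preserves real functions of $\cN$. So \eqref{gf} with $f(0)=-2\Pi_0$ has a maximal smooth solution of this form on some interval $[0,T^*)$. If $T^*<\infty$, its $H^1$ norm is unbounded. Since $\|f(t)\|_2\le2+C\int_0^t\|\nabla f\|_2^2$, the norm $\|\nabla f\|_2$ is then unbounded as well.

{\bf Step 2. (Blow-up)} We use Levine's concavity method \cite{Le}. Put
\[
M=\frac12\|f\|_2^2,\qquad\mathcal E=\sum_{n\ge1}n\Big(\frac{g_n^3}3-\frac{g_n^2}2\Big).
\]
Summation by parts in \eqref{gf} gives
\[
\dot{\mathcal E}=\|\partial_tf\|_2^2,\qquad\dot M=\sum_{n\ge1}n(g_n^3-g_n^2)\ge3\mathcal E.
\]
At $t=0$ only $g_1=2$ is nonzero, so $\mathcal E\ge\mathcal E(0)=\frac23$. By the Cauchy-Schwarz inequality, $2M\dot{\mathcal E}\ge\dot M^2\ge3\mathcal E\dot M$. Thus $\mathcal EM^{-3/2}$ is nondecreasing, and $\dot M\ge cM^{3/2}$ for some $c>0$. Hence $T^*<\infty$.

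By \cite[Theorem 1.1]{CHWW}, the solution with datum $u_0=8\ii\nabla^\perp\Pi_0$ is unique in the class $C([0,T];L_2)\cap L_4([0,T];L_4)$. So it equals $-4\ii\nabla^\perp f$ on $[0,T^*)$, and its $L_2$ norm is unbounded as $t\uparrow T^*$.
\end{proof}

\end{document}
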